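\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Det}{Det}

\title{On the powers of topologically deterministic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homeomorphism $T$ of a compact metric space is \emph{deterministic} if all of its factors are invertible. This is a topological counterpart of zero entropy, introduced by Kami\'nski, Siemaszko, and Szyma\'nski. Hochman and Siemaszko proved that the positive powers of $T$ are deterministic when $T\times T$ is, which leaves open whether the determinism of $T$ alone is enough. We show that it is not, and we determine exactly what can happen. A set $D$ of nonzero integers has the form $\{n\neq 0 \mid T^n \text{ is deterministic}\}$ if and only if $n\in D$ whenever a positive multiple of $n$ lies in $D$. Each such set is realized by a totally minimal, uniquely ergodic, almost one-to-one extension of any given irrational rotation. We also show that $T\times T$ can fail to be deterministic even when all powers of $T$ are deterministic.
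\end{abstract}

\noindent{\footnotesize 2020 \emph{Mathematics Subject Classification.} Primary: 37B05. Secondary: 37B20.\\
\emph{Key words and phrases.} topological determinism, topological predictability, minimal systems, recurrent pairs, almost one-to-one extensions.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Which powers of a system are deterministic?}

By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact metric space $X$. The system is \emph{(topologically) deterministic} if every closed equivalence relation $R\subseteq X\times X$ with $(T\times T)R\subseteq R$ satisfies $(T\times T)R=R$. In other words, every continuous map that is a factor of $T$ is invertible. This paper concerns the set
\[
 \Det(X,T):=\big\{n\in\Z\setminus\{0\}\ \big|\ (X,T^n)\text{ is deterministic}\big\}.
\]

\subsubsection{Motivation: prediction in measurable and topological dynamics}

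An invertible measure preserving transformation has zero entropy exactly when every sub-invariant $\sigma$-algebra is invariant, or equivalently, when the present value of every finite-valued observable is determined by its later values. Since $h(T^n)=|n|\,h(T)$, this property does not depend on how often the system is observed or on the direction of time.

Topological determinism is the same definition with closed equivalence relations in place of $\sigma$-algebras. It too can be phrased in terms of prediction: a system is deterministic if and only if every continuous $f:X\to\R$ is a continuous function of $(f\circ T,f\circ T^2,\ldots)$. For this reason Hochman \cite{Hochman} calls such systems \emph{topologically predictable}. To ask whether $T^2$ inherits determinism from $T$ is then to ask whether a system in which every observable can be predicted remains so when every second observation is discarded. No numerical invariant is available to decide this.

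\subsubsection{Deterministic systems in the literature}

Deterministic systems were introduced by Kami\'nski, Siemaszko, and Szyma\'nski \cite{KSS03}, who proved in \cite{KSS05} that they have zero topological entropy. That also follows from the theorem of Blanchard, Host, and Ruette \cite{BHR} that systems of positive entropy have proper asymptotic pairs. The converse fails: no infinite subshift is deterministic. On the other hand, Hochman \cite{Hochman} showed that every ergodic transformation of zero entropy is a measurable factor of a deterministic system.

The behavior of determinism under the basic operations on systems was taken up by Hochman and Siemaszko \cite{HS}. They showed that when $T$ is deterministic, neither $T^{-1}$ nor $T\times T$ need be. For powers they obtained a conditional result.

\begin{theorem}[{\cite{HS}}]\label{thm:HS}
If $(X\times X,T\times T)$ is deterministic, then $(X,T^n)$ is deterministic for all $n\geq 1$.
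\end{theorem}

Of the three operations, this leaves only powers undecided. We are not aware of any later progress on the following question.

\begin{question}[{cf.\ \cite{HS}}]\label{q:powers}
If $(X,T)$ is deterministic, must $(X,T^n)$ be deterministic for all $n\geq 1$?
\end{question}

The standard way to show that a system is deterministic is to show that every pair of points is forward recurrent. This covers distal systems, uniformly rigid systems, and the systems constructed in \cite{Hochman}. Recurrence passes to powers, so no such system can give a negative answer.

\subsubsection{Main results}

Our first result answers Question~\ref{q:powers} in the negative, for all powers at once. Recall that $(X,T)$ is \emph{totally minimal} if $(X,T^n)$ is minimal for every $n\neq0$.

\begin{Maintheorem}\label{main:A}
There is a totally minimal, uniquely ergodic, deterministic system $(X,T)$ such that $(X,T^n)$ is not deterministic for any $n\in\Z\setminus\{0,1\}$.
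\end{Maintheorem}

This is a special case of a complete description of the sets $\Det(X,T)$. Call $D\subseteq\Z\setminus\{0\}$ \emph{divisor-closed} if $n\in D$ whenever $n$ is an integer and $kn\in D$ for some integer $k\geq1$. This condition places no relation between the positive and the negative elements of $D$.

\begin{Maintheorem}\label{main:B}
For $D\subseteq\Z\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item There is a system $(X,T)$ with $\Det(X,T)=D$.
\item The set $D$ is divisor-closed.
\item Every irrational rotation of the circle has a totally minimal, uniquely ergodic, almost one-to-one extension $(X,T)$ with $\Det(X,T)=D$.
\end{enumerate}
\end{Maintheorem}

For example, there is a minimal system for which $T^2$ and $T^3$ are deterministic but $T^6$ is not. Taking $D$ to be the set of positive integers shows that the failure of determinism under inversion, found in \cite{HS}, occurs among minimal systems.

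\subsection{Powers versus products}

In view of Theorem~\ref{main:A}, one might hope that the hypothesis of Theorem~\ref{thm:HS} is necessary as well as sufficient. The same construction shows that it is not.

\begin{Maintheorem}\label{main:C}
There is a totally minimal, uniquely ergodic system $(X,T)$ such that $(X,T^n)$ is deterministic for all $n\neq0$, but $(X\times X,T\times T)$ is not deterministic.
\end{Maintheorem}

\subsection{The idea of the construction}

Suppose that we want $T$ to be deterministic and $T^2$ not. We place an arc, parametrized by $[0,3]$, in one fiber over an irrational rotation, and we follow its two endpoints forward in time. Whenever they come back close to the arc at an even time, they come back either together or both in the middle third $[1,2]$. At an odd time, they come back either together or both in the same outer third, $[0,1]$ or $[2,3]$.

An observable that is constant on the middle third cannot distinguish the endpoints at positive even times, so $T^2$ is not deterministic. A closed equivalence relation that contains the returns at both parities, however, must collapse each third of the arc. By transitivity it identifies the endpoints, although that pair is not forward recurrent. The remaining work is to embed this picture in a minimal system in which all other pairs are either recurrent or recovered in the same way.

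Two devices in the construction are borrowed. Minimal almost one-to-one extensions with arcs among their fibers go back to Floyd \cite{Floyd}. Letting a repeated pattern fade out slowly, so that no point sees its last occurrence, is the method of Katznelson and Weiss \cite{KW}; see also \cite{Hochman,HS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains tests for determinism and a combinatorial lemma. The argument then has three parts:
\begin{itemize}[nosep]
\item[--] in Section~\ref{sec:interval} we describe the maps of the interval through which points are allowed to return;
\item[--] in Section~\ref{sec:construction} we build the system and show that it is totally minimal and uniquely ergodic;
\item[--] in Section~\ref{sec:powers} we find its deterministic powers and prove Theorems~\ref{main:A}, \ref{main:B}, and~\ref{main:C}.
\end{itemize}
Section~\ref{sec:questions} lists two open questions.

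\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$, and $m\N=\{m,2m,\ldots\}$ for a nonzero integer $m$ of either sign. The circle is $\T=\R/\Z$, and $\|\theta\|$ is the distance from $\theta\in\T$ to $0$. The diagonal of a square is denoted by $\Delta$.

\subsection{Tests for determinism}

Let $(X,T)$ be a system. For $x,x'\in X$ and $m\neq0$, let $\omega_m(x,x')$ be the set of limits of convergent subsequences of $\big((T^{mi}x,T^{mi}x')\big)_{i\in\N}$.

\begin{lemma}\label{lem:divisor}
The set $\Det(X,T)$ is divisor-closed.
\end{lemma}

\begin{proof}
Suppose that $kn\in\Det(X,T)$ with $k\in\N$, and put $S=T^n\times T^n$. If $R$ is a closed equivalence relation with $SR\subseteq R$, then $S^kR\subseteq SR\subseteq R$. Determinism of $T^{kn}$ gives $S^kR=R$, so $SR=R$.
\end{proof}

The next lemma extends \cite[Lemma 5]{HS}, which is the case in which every pair is recurrent.

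\begin{lemma}\label{lem:sufficient}
Let $m\neq0$. Suppose that for all $x,x'\in X$, every closed equivalence relation containing $\omega_m(x,x')$ contains $(x,x')$. Then $(X,T^m)$ is deterministic.
\end{lemma}

\begin{proof}
Put $S=T^m\times T^m$. Let $R$ be a closed equivalence relation with $SR\subseteq R$, and let $(x,x')\in R$. The closed equivalence relation $SR$ contains $S^i(x,x')$ for all $i\in\N$. It therefore contains $\omega_m(x,x')$, and hence $(x,x')$.
\end{proof}

We use two obstructions to determinism. The second is \cite[Lemma 6]{HS}.

\begin{lemma}\label{lem:obstructions}
A system $(Y,S)$ is not deterministic if either of the following holds.
\begin{enumerate}
\item There are $y,y'\in Y$ and a continuous $f:Y\to\R$ such that $f(y)\neq f(y')$ and $f(S^iy)=f(S^iy')$ for all $i\in\N$.
\item Some $y\in Y$ does not belong to the closure of $\{S^iy\mid i\in\N\}$.
\end{enumerate}
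\end{lemma}

\begin{proof}
In the first case, let $R$ be the set of pairs on which $f\circ S^i$ agrees for all $i\geq1$. Then $(S\times S)R$ is defined in the same way with $i\geq 0$, so it is contained in $R$ and omits $(y,y')\in R$.

In the second case, let $A$ be the closure of $\{S^iy\mid i\geq0\}$ and let $R=\Delta\cup(A\times A)$. Then $SA\subseteq A\setminus\{y\}$, so $(S\times S)R$ is contained in $R$ and omits $(y,Sy)\in R$.
\end{proof}

\subsection{A word in which any two positions can be steered}

\begin{lemma}\label{lem:word}
Let $F$ be a nonempty finite set. For all sufficiently large $L\in\N$, there is a map $z:\Z\to F$ with the following property. For all distinct integers $r,r'\in[-L^2,L^2]$, all $a,a'\in F$, and each sign $\eps\in\{-1,1\}$, there is $s\in\{\eps,2\eps,\ldots,L\eps\}\setminus\{-r,-r'\}$ such that
\[
 z(r+s)=a\qquad\text{and}\qquad z(r'+s)=a'.
\]
\end{lemma}

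\begin{proof}
Choose the values of $z$ independently and uniformly at random. Fix $r,r',a,a',\eps$. There are at least $L-2$ candidates $s$, and each set $\{r+s,r'+s\}$ meets at most two of the others. So at least $(L-2)/3$ of these sets are pairwise disjoint, and the probability that no candidate works is at most $(1-|F|^{-2})^{(L-2)/3}$. There are at most $2|F|^2(2L^2+1)^2$ choices of $r,r',a,a',\eps$. For large $L$, the probability that some choice fails is less than $1$.
\end{proof}

\section{Admissible maps of the interval}\label{sec:interval}

From now until the proofs of the main theorems, we fix an irrational $\alpha\in\T$ and a divisor-closed set $D\subseteq\Z\setminus\{0\}$. Put $B=\Z\setminus D$, and note that $0\in B$. Each nonzero $n\in B$ will be given an interval that prevents $T^n$ from being deterministic. The interval given to $n=0$ does the same for $T\times T$.

\subsection{Relations and admissible maps}

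Let $J_1=[0,1]$, $J_2=[1,2]$, and $J_3=[2,3]$. For $n\in B$ and $t\in\Z$, define a relation on $[0,3]$ by
\[
 E(n,t)=\begin{cases}
 \Delta\cup (J_2\times J_2) & \text{if } n\neq0\text{ and } n\mid t,\\
 \Delta\cup (J_1\times J_1)\cup (J_3\times J_3) & \text{if } n\neq0\text{ and } n\nmid t,\\
 \{(\xi,\xi')\mid |\xi-\xi'|\leq1\} & \text{if } n=0.
 \end{cases}
\]
Write $\xi\wedge\lambda=\min(\xi,\lambda)$. Each of these relations contains $\Delta$ and is preserved by truncation:
\begin{equation}\label{eq:trunc}
 (\xi,\xi')\in E(n,t)\ \text{ and }\ \lambda\in[0,3]
 \quad\Longrightarrow\quad(\xi\wedge\lambda,\xi'\wedge\lambda)\in E(n,t).
\end{equation}
Indeed, truncation does not increase distances, and it sends each $J_i$ either into itself or to a single point.

\begin{definition}
Let $n\in B$ and $c\in\Z\setminus\{0\}$. A continuous map $h:[0,3]\to[0,3]$ is \emph{$(n,c)$-admissible} if
\begin{enumerate}[label=(A\arabic*),nosep]
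\item $(h\times h)E(n,t)\subseteq E(n,t+c)$ for all $t\in\Z$, and
\item $(h(0),h(3))\in E(n,c)$ in case $nc\geq0$.
\end{enumerate}
\end{definition}

Constant maps are always admissible. For fixed $n$, admissibility depends only on the sign of $c$ and on the residue of $c$ modulo $\bar n:=\max(|n|,1)$.

We will use the continuous functions $p,q:[0,3]\to[0,1]$ given by
\[
 p(\xi)=\min(\xi,\,1,\,3-\xi),\qquad q(\xi)=\min\big(\max(\xi-1,0),\,1\big).
\]
Thus $p$ is constant on $J_2$ and $p(0)=p(3)$, while $q$ is $0$ on $J_1$, is $1$ on $J_3$, and is injective on $J_2$.

\subsection{Recovering a pair from its admissible images}

The following lemma is the only place where we use that $D$ is divisor-closed.

\begin{lemma}\label{lem:chain}
Let $m\in D$, $n\in B$, and $\xi,\xi'\in[0,3]$. Let $\approx$ be an equivalence relation on $[0,3]$ such that $h(\xi)\approx h(\xi')$ whenever $h$ is $(n,c)$-admissible for some $c\in m\N$. Then $\xi\approx\xi'$.
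\end{lemma}

\begin{proof}
We may assume that $\xi\neq\xi'$. Note that if each $J_i$ lies in a single class, then so does $[0,3]$.

\emph{Case 1: $n=0$.} Every continuous map $h:[0,3]\to J_i$ is $(0,m)$-admissible, and we may prescribe $h(\xi),h(\xi')\in J_i$ freely. So each $J_i$ lies in a single class.

\emph{Case 2: $n\neq0$ and $n\mid m$.} Since $m\in D$ and $n\notin D$, the quotient $m/n$ is negative. The identity map is then $(n,m)$-admissible: (A1) holds because $n\mid m$, and (A2) is vacuous.

\emph{Case 3: $n\neq0$ and $n\nmid m$.} Put $c_0=|n|m$, which belongs to $m\N$ and is divisible by $n$.

Suppose first that $q(\xi)=q(\xi')$. Then $\xi$ and $\xi'$ both lie in $J_i$, where $i=1$ or $i=3$. Let $h=p$ if $i=1$, and $h=3-p$ if $i=3$. The map $h$ takes values in $J_i$, fixes $J_i$ pointwise, is constant on $J_2$, and satisfies $h(0)=h(3)$. If $n\mid t$, then $(h\times h)E(n,t)\subseteq\Delta$. If $n\nmid t$, then $J_i\times J_i\subseteq E(n,t+c_0)$. Hence $h$ is $(n,c_0)$-admissible, and $\xi=h(\xi)\approx h(\xi')=\xi'$.

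Suppose now that $q(\xi)\neq q(\xi')$. Fix $i\in\{1,2,3\}$, and put $c=c_0$ if $i=2$ and $c=m$ otherwise. Let $\gamma:[0,1]\to J_i$ be continuous and let $h=\gamma\circ q$. If $n\nmid t$, then $(h\times h)E(n,t)\subseteq\Delta$. If $n\mid t$, then $J_i\times J_i\subseteq E(n,t+c)$ by the choice of $c$. This proves (A1), and the last inclusion with $t=0$ proves (A2). So $h$ is $(n,c)$-admissible. By varying $\gamma$ we can prescribe $h(\xi),h(\xi')\in J_i$ freely, so each $J_i$ lies in a single class.
\end{proof}

\subsection{Moves}

Let $V=[0,3]^B$. We write $v[n]$ for the $n$-th coordinate of $v\in V$, and $\zero$ for the zero vector. The metric
\[
 \rho(v,w)=\sup_{n\in B}\frac{|v[n]-w[n]|}{1+|n|}
\]
induces the product topology. For $\lambda\in[0,3]$ we define $v\wedge\lambda$ coordinatewise, so that
\begin{equation}\label{eq:lip}
 \rho(v\wedge\lambda,\,w\wedge\lambda')\leq\rho(v,w)+|\lambda-\lambda'|.
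\end{equation}
Let $w^{n\to\xi}$ denote the vector obtained from $w$ by replacing its $n$-th coordinate with $\xi$.

A \emph{move} is a tuple $(n,c,h,w)$ with $n\in B$, $c\in\Z\setminus\{0\}$, $h$ an $(n,c)$-admissible map, and $w\in V$. Its \emph{map} is
\[
 M:V\to V,\qquad M(v)=w^{n\to h(v[n])}.
\]
There are countably many pairs $(n,c)$, and the space of continuous maps $V\to V$ is separable in the uniform metric. We can therefore fix a sequence of moves $(n_k,c_k,h_k,w_k)$, $k\in\N$, with maps $M_k$, such that
\begin{equation}\label{eq:dense}
\begin{gathered}
\text{for every move $(n,c,h,w)$ with map $M$, there is a subsequence}\\
\text{along which $(n_k,c_k)=(n,c)$ and $M_k\to M$ uniformly.}
\end{gathered}
\end{equation}

\section{An almost one-to-one extension of the rotation}\label{sec:construction}

\subsection{The construction}

Let $\Omega=\T\times V^{\Z}$, with the homeomorphism $S(\theta,u)=(\theta+\alpha,\sigma u)$, where $(\sigma u)(t)=u(t+1)$. We define by induction integers $C_k\geq1$ and continuous maps $\Psi_k:\Omega\to\Omega$ that commute with $S$. They will have the form $\Psi_k(\theta,u)=(\theta,\tilde u)$, where $\tilde u(t)$ depends only on $\theta$ and on the restriction of $u$ to $[t-C_k,t+C_k]$. Throughout,
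\[
 W_k=k+C_1+\cdots+C_{k-1}.
\]
Put $\eta_0=1$. Let $k\geq1$, and suppose that the earlier stages have been completed.

\medskip\noindent\emph{Step 1: the precision.} Choose $\delta_k>0$ so small that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item $W_k\delta_k\leq2^{-k}$, and $\|t\alpha\|\geq6\delta_k$ whenever $0<|t|\leq2W_k$.
\item Suppose that $\|\theta-\theta'\|\leq2\delta_k$ and that $\rho(u(t),u'(t))\leq\delta_k$ for all $|t|\leq W_k$. Then for each $0\leq i\leq k-1$, the sequences obtained by applying $\Psi_{i+1}\circ\cdots\circ\Psi_{k-1}$ to $(\theta,u)$ and to $(\theta',u')$ are within $1/k$ of each other at all times $|t|\leq k$.
\end{enumerate}
An empty composition is the identity. Condition (P2) can be met by uniform continuity, since the values in question depend only on the angle and on the restriction of the sequence to $[-W_k,W_k]$.

\medskip\noindent\emph{Step 2: the word and the fade.} Let $F_k\subseteq V$ be a finite $\delta_k/4$-dense set. Apply Lemma~\ref{lem:word} to obtain $L_k$ with $3/L_k\leq\delta_k/4$ and a word $z_k:\Z\to F_k$. Put $N_k=L_k^2$ and
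\[
 \lambda_k(r)=3\max(1-|r|/N_k,\,0),\qquad r\in\Z.
\]
Then $\lambda_k(0)=3$, and
\begin{equation}\label{eq:slow}
 |\lambda_k(r+s)-\lambda_k(r)|\leq\delta_k/4\qquad\text{for all } r\in\Z\text{ and }|s|\leq L_k.
\end{equation}

\medskip\noindent\emph{Step 3: the times.} Since $\alpha$ is irrational, we can choose a positive multiple $j_k$ of $k!\,\bar n_k$ with $2N_k\|j_k\alpha\|\leq\delta_k/4$. For the same reason, we can then choose an integer $b_k$ with the same sign as $c_k$ such that
\[
 b_k\equiv c_k \pmod{k!\,\bar n_k},\qquad |b_k|>4N_kj_k,\qquad\|b_k\alpha\|\leq\delta_k/4.
\]
Let
\[
 P_k=\{rj_k\mid |r|\leq2N_k\}\ \cup\ \{b_k+rj_k\mid |r|\leq2N_k\},\qquad C_k=\max_{c\in P_k}|c|.
\]
The two progressions are disjoint. Each element of the second has the same sign as $c_k$ and is congruent to $c_k$ modulo $\bar n_k$. Hence
\begin{equation}\label{eq:adm}
 h_k\text{ is }(n_k,\,b_k+rj_k)\text{-admissible for all }|r|\leq2N_k.
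\end{equation}
To each $c\in P_k$ we attach a continuous map $G_{k,c}:V\to V$, namely
\[
 G_{k,c}(v)=\begin{cases}
 v & \text{if } c=0,\\
 z_k(r)\wedge\lambda_k(r) & \text{if } c=rj_k\text{ with } 0<|r|\leq 2N_k,\\
 M_k(v)\wedge\lambda_k(r) & \text{if } c=b_k+rj_k\text{ with } |r|\leq 2N_k.
 \end{cases}
\]

\medskip\noindent\emph{Step 4: the map.} The number $W_{k+1}>C_k$ is now determined. Choose $\eta_k>0$ with $\eta_k\leq\min(\eta_{k-1},\delta_k/4)$ and
\begin{equation}\label{eq:eta}
 \|t\alpha\|>2\eta_k\qquad\text{whenever }0<|t|\leq2W_{k+1}.
\end{equation}
Let $I_k=\{\theta\in\T\mid\|\theta\|<\eta_k\}$ and $\beta_k(\theta)=3\max(1-\|\theta\|/\eta_k,0)$. The arcs $I_k+c\alpha$, $c\in P_k$, are pairwise disjoint, and all lie in $\{\theta\mid\|\theta\|<\delta_k\}$. Define $\Psi_k(\theta,u)=(\theta,\tilde u)$ by
\begin{equation}\label{eq:Psi}
 \tilde u(t)=\begin{cases}
 G_{k,c}\big(u(t-c)\big)\wedge\beta_k\big(\theta+(t-c)\alpha\big) & \text{if }\theta+t\alpha\in I_k+c\alpha\text{ with } c\in P_k,\\
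 \zero & \text{if there is no such } c.
 \end{cases}
\end{equation}
Since $\beta_k$ vanishes off $I_k$, the vector $\tilde u(t)$ is the coordinatewise maximum over all $c\in P_k$ of the expression in the first line. So $\Psi_k$ is continuous. It commutes with $S$ and has the required dependence on $u$. This completes stage $k$.

\medskip
Our system is the inverse limit
\[
 X=\big\{(\theta,u_0,u_1,\ldots)\ \big|\ (\theta,u_{k-1})=\Psi_k(\theta,u_k)\text{ for all }k\in\N\big\},
\]
with $T(\theta,u_0,u_1,\ldots)=(\theta+\alpha,\sigma u_0,\sigma u_1,\ldots)$. The space $X$ is nonempty, compact, and metrizable, and $T$ is a homeomorphism. We fix a compatible metric on $X$. The projection $\pi$ to the first coordinate is a factor map onto the rotation by $\alpha$. The coordinates of points $x,x'\in X$ are always denoted by $\theta,u_k$ and $\theta',u_k'$.

\subsection{First properties}

By \eqref{eq:Psi}, every $x\in X$ satisfies
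\begin{equation}\label{eq:support}
 u_{k-1}(t)=\zero\qquad\text{whenever }\|\theta+t\alpha\|\geq\delta_k.
\end{equation}
Call $x$ and $x'$ \emph{$k$-close} if $\|\theta-\theta'\|\leq2\delta_k$ and $\rho(u_{k-1}(t),u'_{k-1}(t))\leq\delta_k$ for all $|t|\leq W_k$. By (P2), the largest distance between two $k$-close points tends to $0$ as $k\to\infty$.

For $x\in X$, let $t_k(x)$ be an integer $t\in[-W_k,W_k]$ that minimizes $\|\theta+t\alpha\|$. Closeness only has to be checked at this one time.

\begin{lemma}\label{lem:onetime}
Let $x,x'\in X$ and $t=t_k(x)$. If $\|\theta-\theta'\|\leq2\delta_k$ and $\rho(u_{k-1}(t),u'_{k-1}(t))\leq\delta_k$, then $x$ and $x'$ are $k$-close.
\end{lemma}

\begin{proof}
Let $t'\neq t$ with $|t'|\leq W_k$. By (P1), $\|\theta+t\alpha\|+\|\theta+t'\alpha\|\geq6\delta_k$. By the choice of $t$, we get $\|\theta+t'\alpha\|\geq3\delta_k$, and so $\|\theta'+t'\alpha\|\geq\delta_k$. Now \eqref{eq:support} gives $u_{k-1}(t')=\zero=u'_{k-1}(t')$.
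\end{proof}

\begin{lemma}\label{lem:fiber}
The map $x\mapsto u_0(0)$ is a homeomorphism from $\pi^{-1}(0)$ onto $V$. If $x_v$ denotes the point corresponding to $v\in V$, then its coordinates satisfy $u_k(0)=v$ for all $k\geq0$.
\end{lemma}

\begin{proof}
When $\theta=0$, formula \eqref{eq:Psi} with $t=c=0$ gives $\tilde u(0)=u(0)$. So $u_k(0)$ does not depend on $k$ for a point of $\pi^{-1}(0)$. Such a point has $t_k(x)=0$. By Lemma~\ref{lem:onetime}, two points of $\pi^{-1}(0)$ with the same $u_0(0)$ are $k$-close for every $k$, and hence equal.

Given $v\in V$ and $K\in\N$, let $u_k$ be constantly equal to $v$ for $k\geq K$, and define $u_{K-1},\ldots,u_0$ by applying $\Psi_K,\ldots,\Psi_1$ with $\theta=0$. Any limit point of these tuples as $K\to\infty$ lies in $\pi^{-1}(0)$ and has $u_0(0)=v$. So the map is a continuous bijection between compact metric spaces.
\end{proof}

\begin{proposition}\label{prop:minimal}
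The system $(X,T)$ is totally minimal and uniquely ergodic, and $\pi^{-1}(\theta)$ is a single point for Lebesgue almost every $\theta$. In particular, $\pi$ is almost one-to-one.
\end{proposition}

\begin{proof}
Let $x\in X$ and $k\in\N$, and put $t=t_k(x)$. We find a nonempty open set $U\subseteq\T$ such that every $x'\in\pi^{-1}(U)$ is $k$-close to $x$. Every $T^m$-orbit, $m\neq0$, meets $\pi^{-1}(U)$, so this proves total minimality.

If $\|\theta+t\alpha\|>\delta_k$, a small neighborhood $U$ of $\theta$ works by \eqref{eq:support} and Lemma~\ref{lem:onetime}. Suppose that $\|\theta+t\alpha\|\leq\delta_k$. Choose $a\in F_k$ within $\delta_k/4$ of $u_{k-1}(t)$. By Lemma~\ref{lem:word}, there is $1\leq s\leq L_k$ with $z_k(s)=a$. Let
\[
 U=\big\{\theta'\ \big|\ \beta_k\big(\theta'+(t-sj_k)\alpha\big)>3-\delta_k/2\big\}.
\]
If $x'\in\pi^{-1}(U)$, then $\theta'+t\alpha\in I_k+sj_k\alpha$. Hence $\|\theta-\theta'\|\leq2\delta_k$ and
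\[
 u'_{k-1}(t)=a\wedge\lambda_k(s)\wedge\beta_k\big(\theta'+(t-sj_k)\alpha\big).
\]
By \eqref{eq:lip} and \eqref{eq:slow}, this vector is within $\delta_k$ of $u_{k-1}(t)$, so Lemma~\ref{lem:onetime} applies.

Next, if $\|\theta+t\alpha\|\geq\delta_k$ for all $|t|\leq W_k$, then any two points of $\pi^{-1}(\theta)$ are $k$-close by \eqref{eq:support}. The set of $\theta$ for which this condition fails has measure at most $(2W_k+1)2\delta_k\leq6\cdot2^{-k}$. By the Borel--Cantelli lemma, almost every fiber is a single point. Every $T$-invariant probability measure projects to Lebesgue measure, so there is only one such measure.
\end{proof}

\section{The deterministic powers of the system}\label{sec:powers}

\subsection{Recurrence away from the exceptional orbit}

\begin{proposition}\label{prop:recurrent}
Let $x,x'\in X$, and suppose that at least one of $\theta,\theta'$ lies outside $\Z\alpha$. Then $(x,x')\in\omega_m(x,x')$ for every $m\neq0$.
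\end{proposition}

\begin{proof}
By symmetry, assume that $\theta\notin\Z\alpha$. We claim that
\begin{equation}\label{eq:noncentral}
 \theta+t_k(x)\alpha\notin I_k
\end{equation}
for infinitely many $k$. If not, then for all large $k$ both $\theta+t_k(x)\alpha$ and $\theta+t_{k+1}(x)\alpha$ lie in $I_k$, because $I_{k+1}\subseteq I_k$. By \eqref{eq:eta}, $t_k(x)=t_{k+1}(x)$. So $t_k(x)$ is eventually equal to a constant $t$, and $\theta+t\alpha\in\bigcap_kI_k=\{0\}$, a contradiction.

Fix $k\geq|m|$ satisfying \eqref{eq:noncentral}. We drop the index $k$ from $\delta,F,L,N,z,\lambda,j,b,I$, and $\beta$. Let $s$ be an integer with $0<|s|\leq L$. Say that $s$ is \emph{good} for $x$ if
\[
 \rho\big(u_{k-1}(t+sj),\,u_{k-1}(t)\big)\leq\delta,\qquad\text{where } t=t_k(x),
\]
and likewise for $x'$. Since $\|sj\alpha\|\leq\delta$, Lemma~\ref{lem:onetime} shows that $T^{sj}x$ is then $k$-close to $x$. If $s$ has the sign of $m$, then $sj\in m\N$ and $|sj|\geq k!$. It therefore suffices to find an $s$ with the sign of $m$ that is good for both $x$ and $x'$.

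We give a sufficient condition for $s$ to be good according to the position of $\theta+t\alpha$. The discussion applies to any point of $X$, and the estimates come from \eqref{eq:lip} and \eqref{eq:slow}.

\emph{Type 1: $\theta+t\alpha\in I+rj\alpha$ with $|r|\leq N$.} Call $r$ the \emph{index} of the point, and put $\mu=\beta(\theta+(t-rj)\alpha)$. If $r+s\neq0$, then
\[
 u_{k-1}(t+sj)=z(r+s)\wedge\lambda(r+s)\wedge\mu.
\]
If $r\neq0$, then $u_{k-1}(t)=z(r)\wedge\lambda(r)\wedge\mu$, and we put $a=z(r)$. If $r=0$, then $u_{k-1}(t)=u_k(t)\wedge\lambda(0)\wedge\mu$, and we choose $a\in F$ within $\delta/4$ of $u_k(t)$. In both cases $s$ is good provided that
\begin{equation}\label{eq:demand}
 r+s\neq0\qquad\text{and}\qquad z(r+s)=a.
\end{equation}

\emph{Type 2: $\theta+t\alpha\in I+(b+rj)\alpha$ with $|r|\leq N$.} Put $t_0=t-b-rj$ and $w=M_k(u_k(t_0))\wedge\beta(\theta+t_0\alpha)$. Then $u_{k-1}(t)=w\wedge\lambda(r)$ and $u_{k-1}(t+sj)=w\wedge\lambda(r+s)$. So every $s$ is good.

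\emph{Type 3: neither of the above.} Since $\lambda(r)=0$ for $|r|\geq N$, we have $u_{k-1}(t)=\zero$. Suppose that $u_{k-1}(t+sj)\neq\zero$. Then $\theta+(t+sj)\alpha\in I+(ib+rj)\alpha$ for some $i\in\{0,1\}$ and $|r|<N$. Thus $\theta+t\alpha\in I+(ib+(r-s)j)\alpha$, which forces $|r-s|>N$. It follows that $r\neq0$ and $\lambda(r)\leq\delta/4$, so all coordinates of $u_{k-1}(t+sj)$ are at most $\delta/4$. Again every $s$ is good.

The points $x$ and $x'$ thus impose at most two conditions of the form \eqref{eq:demand}. If both are of Type 1 with the same index $r$, then $r\neq0$ by \eqref{eq:noncentral}, and the two conditions coincide. So either there is at most one condition, or there are two with distinct indices. Lemma~\ref{lem:word} provides an $s$ with the sign of $m$ that satisfies them.
\end{proof}

\subsection{Pairs over the exceptional orbit}

Pairs over $\Z\alpha$ need not be recurrent, but they return through every move of the right kind.

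\begin{lemma}\label{lem:limits}
Let $m\neq0$, and let $M$ be the map of a move $(n,c,h,w)$ with $c\in m\N$. Then for all $v,v'\in V$,
\[
 \big(x_{M(v)},\,x_{M(v')}\big)\in\omega_m(x_v,x_{v'}).
\]
\end{lemma}

\begin{proof}
Let $k\geq|m|$ run through the subsequence given by \eqref{eq:dense}. The integer $b_k$ has the sign of $c$ and is congruent to $c$ modulo $k!$, so $b_k\in m\N$. Also $|b_k|\to\infty$.

By \eqref{eq:Psi} and Lemma~\ref{lem:fiber}, the point $x_v$ satisfies $u_{k-1}(b_k)=M_k(v)$. So $T^{b_k}x_v$ and $x_{M_k(v)}$ have the same coordinate $u_{k-1}(0)$, and their angles differ by at most $\delta_k$. They are $k$-close by Lemma~\ref{lem:onetime}. Since $x_{M_k(v)}\to x_{M(v)}$, we conclude that $T^{b_k}x_v\to x_{M(v)}$. The same argument applies to $v'$.
\end{proof}

\begin{proposition}\label{prop:good}
For every $m\in D$, the system $(X,T^m)$ is deterministic.
\end{proposition}

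\begin{proof}
Let $x,x'\in X$, and let $R$ be a closed equivalence relation containing $\omega_m(x,x')$. By Lemma~\ref{lem:sufficient}, we need to show that $(x,x')\in R$. By Proposition~\ref{prop:recurrent} and Lemma~\ref{lem:fiber}, we may assume that $x=T^\ell x_v$ and $x'=T^{\ell'}x_{v'}$ for some $\ell,\ell'\in\Z$ and $v,v'\in V$.

The homeomorphism $T^\ell\times T^{\ell'}$ commutes with $T^m\times T^m$. So Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:inR}
 \big(T^\ell x_{M(v)},\,T^{\ell'}x_{M(v')}\big)\in R
\end{equation}
for the map $M$ of every move with $c\in m\N$. Every constant map $V\to V$ is of this kind, so
\begin{equation}\label{eq:const}
 \big(T^\ell x_w,\,T^{\ell'}x_w\big)\in R\qquad\text{for all } w\in V.
\end{equation}
Write $w\sim w'$ if $(T^\ell x_w,T^\ell x_{w'})\in R$. This is a closed equivalence relation on $V$. By \eqref{eq:inR} and \eqref{eq:const}, $M(v)\sim M(v')$ for the map $M$ of every move with $c\in m\N$.

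For $n\in B$, define an equivalence relation on $[0,3]$ by
\[
 \xi\approx_n\xi'\quad\Longleftrightarrow\quad w^{n\to\xi}\sim w^{n\to\xi'}\text{ for all } w\in V.
\]
We have just shown that $h(v[n])\approx_nh(v'[n])$ whenever $h$ is $(n,c)$-admissible for some $c\in m\N$. By Lemma~\ref{lem:chain}, $v[n]\approx_nv'[n]$ for every $n\in B$.

Enumerate $B$, and change the coordinates of $v$ into those of $v'$ one at a time. Each resulting vector is $\sim$-equivalent to $v$, and these vectors reach or converge to $v'$. As $\sim$ is closed, $v\sim v'$. Combining this with \eqref{eq:const} for $w=v'$ gives $(x,x')\in R$.
\end{proof}

\subsection{The non-deterministic powers}

\begin{lemma}\label{lem:hidden}
Let $n\in B$. Let $x=x_v$ and $x'=x_{v'}$, where $v=\zero$ and $v'=\zero^{n\to3}$. Then
\[
 \big(u_0(t)[n],\,u_0'(t)[n]\big)\in E(n,t)\qquad\text{for all } t\neq0\text{ with } nt\geq0.
\]
\end{lemma}

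\begin{proof}
Fix $K\in\N$. We prove by descending induction on $k=K-1,\ldots,0$ that
\begin{equation}\label{eq:induction}
\begin{gathered}
 \big(u_k(t)[n],\,u_k'(t)[n]\big)\in E(n,t)\\
 \text{whenever } nt\geq0\text{ and }0<|t|\leq K+C_1+\cdots+C_k.
\end{gathered}
\end{equation}
As $K$ is arbitrary, the case $k=0$ proves the lemma. For $k=K-1$, we have $0<|t|\leq W_K$, so $u_k(t)=u'_k(t)=\zero$ by (P1) and \eqref{eq:support}.

Assume \eqref{eq:induction} for some $k\geq1$, and let $t$ satisfy $nt\geq0$ and $0<|t|\leq K+C_1+\cdots+C_{k-1}$. If $t\alpha$ lies in none of the arcs $I_k+c\alpha$, $c\in P_k$, then $u_{k-1}(t)=u'_{k-1}(t)=\zero$. Otherwise $t=t_0+c$ with $c\in P_k$ and $t_0\alpha\in I_k$. By \eqref{eq:Psi} and \eqref{eq:trunc}, it suffices to show that
\begin{equation}\label{eq:goal}
 \big(G_{k,c}(u_k(t_0))[n],\ G_{k,c}(u'_k(t_0))[n]\big)\in E(n,t).
\end{equation}
This is clear if the $n$-th coordinate of $G_{k,c}$ is constant. So we may assume that either $c=0$, or $c=b_k+rj_k$ and $n_k=n$.

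Suppose that $t_0=0$. Then $c=t\neq0$, so $c=b_k+rj_k$ and $n_k=n$. By Lemma~\ref{lem:fiber}, the pair in \eqref{eq:goal} is a truncation of $(h_k(0),h_k(3))$. Since $nc\geq0$, it lies in $E(n,t)$ by \eqref{eq:adm}, (A2), and \eqref{eq:trunc}.

Suppose that $t_0\neq0$. Then $|t_0|>2W_{k+1}>C_k$ by \eqref{eq:eta}, so $t_0$ and $t$ have the same sign. Also $|t_0|\leq|t|+C_k$. By \eqref{eq:induction}, $(u_k(t_0)[n],u'_k(t_0)[n])\in E(n,t_0)$. If $c=0$, this is \eqref{eq:goal}. If not, \eqref{eq:goal} follows from \eqref{eq:adm}, (A1), and \eqref{eq:trunc}.
\end{proof}

\begin{proposition}\label{prop:bad}
For every nonzero $n\notin D$, the system $(X,T^n)$ is not deterministic. The system $(X\times X,T\times T)$ is not deterministic either.
\end{proposition}

\begin{proof}
Let $n\in B\setminus\{0\}$, and let $x,x'$ be as in Lemma~\ref{lem:hidden}. The function $\varphi(\xi)=\xi-q(\xi)$ is constant on $J_2$, with $\varphi(0)=0$ and $\varphi(3)=2$. Define a continuous function on $X$ by $f(\theta,u_0,u_1,\ldots)=\varphi(u_0(0)[n])$. Then $f(x)\neq f(x')$. For $t=ni$ with $i\in\N$, we have $nt>0$ and $E(n,t)=\Delta\cup(J_2\times J_2)$, so Lemma~\ref{lem:hidden} gives $f(T^{ni}x)=f(T^{ni}x')$. By Lemma~\ref{lem:obstructions}(1), $(X,T^n)$ is not deterministic.

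Now let $x,x'$ be as in Lemma~\ref{lem:hidden} for $n=0$. The quantity $\big|u_0(t)[0]-u'_0(t)[0]\big|$ equals $3$ at $t=0$ and is at most $1$ for all $t\neq0$. So $(x,x')$ is not in the closure of $\{(T^tx,T^tx')\mid t\in\N\}$, and Lemma~\ref{lem:obstructions}(2) applies to $(X\times X,T\times T)$.
\end{proof}

\subsection{Proofs of Theorems A, B, and C}

\begin{proof}[Proof of Theorem~\ref{main:B}]
That (3) implies (1) is immediate, and that (1) implies (2) is Lemma~\ref{lem:divisor}. Given a divisor-closed set $D$ and an irrational $\alpha$, let $(X,T)$ be the system of Section~\ref{sec:construction}. By Proposition~\ref{prop:minimal}, it is a totally minimal, uniquely ergodic, almost one-to-one extension of the rotation by $\alpha$. By Propositions~\ref{prop:good} and~\ref{prop:bad}, $\Det(X,T)=D$. So (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Apply Theorem~\ref{main:B} to the divisor-closed set $D=\{1\}$.
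\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Carry out the construction with $D=\Z\setminus\{0\}$, so that $B=\{0\}$, and apply Propositions~\ref{prop:minimal}, \ref{prop:good}, and~\ref{prop:bad}.
\end{proof}

\section{Open questions}\label{sec:questions}

Our systems are built as inverse limits, and we have little control over the topology of their phase spaces. The mechanism itself uses only one arc, so it may be possible to realize it in a more familiar setting.

\begin{question}
Is there a deterministic homeomorphism of a compact manifold whose square is not deterministic?
\end{question}

The underlying rotation supplies return times that work for all points at once, and Proposition~\ref{prop:recurrent} depends on this. We do not know whether an equicontinuous factor can be avoided.

\begin{question}
Is every divisor-closed set equal to $\Det(X,T)$ for some minimal, weakly mixing system $(X,T)$?
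\end{question}

\end{document}
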